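# Unitary dilations of commuting contractions and the Yang–Baxter equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal and Sahasrabuddhe characterized the commuting contractions that have a unitary dilation whose product is the minimal unitary dilation of their product. We remove the restriction on the product: a tuple has a unitary dilation if and only if its Andô isometries extend to a solution of the Yang–Baxter equation. When the pairwise factorizations are regular, a tuple dilates if and only if each of its triples does, and the minimal dilation is unique. We answer a question of Haria and Maurya under a much weaker hypothesis than they proposed. We also replace the Pal–Sahasrabuddhe conditions by about $\log_2 n$ intrinsic range conditions, and show that their commutation hypotheses are redundant.

## 1. Introduction

Let $\mathbf T=(T_1,\dots,T_n)$, $n\ge2$, be commuting contractions on a Hilbert space $H$. Put $T_J=\prod_{j\in J}T_j$ and $T=T_1\cdots T_n$. For a contraction $A$, put
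$$D_A=(I-A^*A)^{1/2},\qquad \mathcal D_A=\overline{\operatorname{ran}}\,D_A,\qquad d(A)=\dim\mathcal D_A .$$

A *dilation* of $\mathbf T$ is a commuting unitary tuple $\mathbf W$ on $K\supseteq H$ with $P_H\mathbf W^m|_H=\mathbf T^m$ for all $m\in\mathbb Z_+^n$. It is *minimal* if the spaces $\mathbf W^mH$, $m\in\mathbb Z^n$, span $K$. The function $\Phi(m)=P_H\mathbf W^m|_H$ on $\mathbb Z^n$ determines a minimal dilation up to a unitary fixing $H$, and uniqueness is meant in this sense. Commuting isometries extend to commuting unitaries, so our existence and uniqueness statements also hold for isometric dilations. A dilation is *strongly minimal* if $W=W_1\cdots W_n$ is the minimal unitary dilation of $T$.

A product of contractions $A_1\cdots A_m$ is *regular* [6, 11] if
$$Z:H\to\bigoplus_p\mathcal D_{A_p},\qquad Zh=\bigoplus_p D_{A_p}A_{p+1}\cdots A_mh,$$
has dense range. Write $A\prec B$ if the two-factor product $A\cdot B$ is regular. This relation is not an order. Sz.-Nagy and Foiaş [10] proved that
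$$A\prec B\iff \operatorname{ran}D_A\cap\operatorname{ran}D_{B^*}=\{0\}.\tag{1.1}$$
Since $\|Zh\|=\|D_{A_1\cdots A_m}h\|$, for finite defects regularity means $d(A_1\cdots A_m)=\sum_p d(A_p)$.

### Previous results

Every pair has a dilation (Andô [1]), but not every triple does (Parrott [8]).

Pal and Sahasrabuddhe [7, Theorem 1.3] proved that $\mathbf T$ has a strongly minimal dilation if and only if there are projections $P_i$ and commuting unitaries $U_i$ on $\mathcal D_T$, with $\prod U_i=I$, such that for all $i,j$:

- (P1) $D_TT_i=P_i^\perp U_i^*D_T+P_iU_i^*D_TT$;
- (P2) $P_i^\perp U_i^*P_j^\perp U_j^*=P_j^\perp U_j^*P_i^\perp U_i^*$;
- (P3) $U_iP_iU_jP_j=U_jP_jU_iP_i$;
- (P4) $D_TU_iP_iU_i^*D_T=D_{T_i}^2$;
- (P5) $\sum_k U_1^*\cdots U_{k-1}^*P_kU_{k-1}\cdots U_1=I$.

They proved uniqueness among strongly minimal dilations.

For $n=2$, Ball and Sau [3, Chapter 4] showed that a strongly minimal dilation exists exactly when $T_1\prec T_2$ and $T_2\prec T_1$, and that it is then the only minimal dilation. The link between regularity and uniqueness of liftings goes back to Ando, Ceauşescu and Foiaş [2].

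In 2026, Haria and Maurya [6] asked whether an $n$-tuple whose product is regular in all $n!$ orders must have an isometric dilation, and when this dilation is unique. Other sufficient conditions for dilation rest on positivity of Brehmer type; see [11, §I.9] and [4].

### New results

A *Yang–Baxter system* for $\mathbf T$ consists of Hilbert spaces $\mathcal E_i\supseteq\mathcal D_{T_i}$ and isometries $R_{ij}$ on $\mathcal E_i\oplus\mathcal E_j$, $i<j$, such that
$$R_{ij}(D_{T_i}T_jh\oplus D_{T_j}h)=D_{T_i}h\oplus D_{T_j}T_ih\qquad(h\in H),\tag{1.2}$$
$$R_{jk}R_{ik}R_{ij}=R_{ij}R_{ik}R_{jk}\quad\text{on }\mathcal E_i\oplus\mathcal E_j\oplus\mathcal E_k\qquad(i<j<k).\tag{YB}$$
In (YB) each operator acts as the identity on the remaining summand. Formula (1.2) always defines an isometry on a subspace, namely the one in Andô's proof.

**Theorem A.** *An arbitrary commuting tuple of contractions has a dilation if and only if it has a Yang–Baxter system. The $R_{ij}$ can then be chosen unitary.*

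If $T_i\prec T_j$, then (1.2) defines a *canonical* isometry on all of $\mathcal D_{T_i}\oplus\mathcal D_{T_j}$. In this situation the criterion contains no unknowns.

**Theorem B.** *Suppose $T_i\prec T_j$ for all $i<j$. The following are equivalent.*

- (a) *$\mathbf T$ has a dilation.*
- (b) *Every triple $(T_i,T_j,T_k)$, $i<j<k$, has a dilation.*
- (c) *The canonical isometries satisfy* (YB).

*When they hold, the minimal dilation is unique.*

Range conditions alone can force a dilation to exist.

**Theorem C.** *$\mathbf T$ has a dilation in each of the following cases.*

- (a) *$T_i\prec T_jT_k$ whenever $i<j<k$.*
- (b) *Any three distinct indices can be labelled $i,j,k$ so that $T_i\prec T_jT_k$ and $T_jT_k\prec T_i$. For finite defects, this says $d(T_iT_jT_k)=d(T_i)+d(T_jT_k)$.*
- (c) *For some $J$ we have $T_J\prec T_{J^c}$, and the subtuples indexed by $J$ and $J^c$ have dilations.*

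*In particular, if $n\ge3$ and $T_iT_jT_k$ is regular for all $i<j<k$, then $\mathbf T$ has a unique minimal dilation. This holds if $T_1\cdots T_n$ is regular.*

So the question of Haria and Maurya has a positive answer, with uniqueness. One order suffices, and only three factors need be tested at a time.

Call a family $\mathcal F$ of subsets of $\{1,\dots,n\}$ *completely separating* if for each ordered pair $i\ne j$ some member contains $i$ but not $j$. The singletons form such a family.

**Theorem D.** *Fix a completely separating family $\mathcal F$. The following are equivalent.*

- (a) *$\mathbf T$ has a strongly minimal dilation.*
- (b) *The product of $T_1,\dots,T_n$ is regular in every order.*
- (c) *$\operatorname{ran}D_{T_J}\cap\operatorname{ran}D_{T_{J^c}^*}=\{0\}$ for every $J\in\mathcal F$.*
- (d) *There are projections $P_i$ and unitaries $U_i$ on $\mathcal D_T$, not assumed to commute, satisfying $U_n\cdots U_1=I$,* (P1), (P4) *and* (P5).

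*In this case $\mathbf T$ has no other minimal dilation. For any solution of* (d), *the $U_i$ commute and* (P2), (P3) *hold. If $\mathcal F$ is not completely separating, then* (c) *does not imply* (a).

A family is completely separating exactly when the $n$ sets $\{J\in\mathcal F:i\in J\}$ are pairwise incomparable. By Sperner's theorem (see Spencer [9]), the optimal number of conditions in (c) is therefore
$$\min\Big\{m:\tbinom m{\lfloor m/2\rfloor}\ge n\Big\}\sim\log_2n .$$
For finite defects, (b) is the single equality $d(T)=\sum d(T_i)$. Proposition 6 below describes the product of the dilation when this equality fails.

To my knowledge, Theorems A–D are new for $n\ge3$.

## 2. Proof of Theorem A

Order $\mathbb Z^n$ coordinatewise, with standard basis $e_1,\dots,e_n$. A *configuration* on $\Sigma\subseteq\mathbb Z^n$ is a family of isometries $v_x$, $x\in\Sigma$, from $H$ into one Hilbert space, such that
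$$v_x^*v_y=\mathbf T^{y-x}\qquad(x\le y).$$
A dilation gives the configuration $v_x=\mathbf W^x|_H$ on $\mathbb Z^n$. A standard averaging argument gives a converse.

**Lemma 1.** *If there are configurations on arbitrarily large cubes, then $\mathbf T$ has a dilation.*

*Proof.* Given a configuration on a cube $F$, put $v_x=0$ for $x\notin F$ and
$$\Phi_F(m)=|F|^{-1}\sum_x v_x^*v_{x+m}.$$
Then $\|\Phi_F(m)\|\le1$, and for finitely supported $(h_q)$,
$$\sum_{p,q}\langle\Phi_F(q-p)h_q,h_p\rangle=|F|^{-1}\sum_x\Big\|\sum_qv_{x+q}h_q\Big\|^2\ge0 .$$
For $m\ge0$ we have $\Phi_F(m)\to\mathbf T^m$ as $F$ grows. A pointwise weak-operator cluster point $\Phi$ is therefore positive definite and equals $\mathbf T^m$ for $m\ge0$. By Naimark's theorem [11, Theorem I.7.1], $\Phi$ is the compression of a unitary representation of $\mathbb Z^n$. ∎

A *chain of type* $(A_1,\dots,A_m)$ is a sequence of isometries $u_0,\dots,u_m$ from $H$ into one Hilbert space, with $u_p^*u_q=A_{p+1}\cdots A_q$ for $p<q$. Chains of every type exist. Indeed, if $u_0$ and $\iota_1,\dots,\iota_m$ are isometries with mutually orthogonal ranges, then
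$$u_p=u_{p-1}A_p+\iota_pD_{A_p}\tag{2.1}$$
defines one.

**Sufficiency.** Take a Yang–Baxter system and fix $N$. Consider words $w$ containing each of the letters $1,\dots,n$ exactly $N$ times. They are the increasing lattice paths from $0$ to $(N,\dots,N)$.

Let $K=H\oplus\bigoplus_i\mathcal E_i^{\oplus N}$. If $w_p$ is the $t$-th occurrence of $i$, let $\iota_p$ be the inclusion of the $t$-th copy of $\mathcal E_i$. Starting from the inclusion of $H$, formula (2.1) gives a chain $(u_p^w)$ of type $(T_{w_1},\dots,T_{w_{nN}})$.

A *move at $p$* replaces $w_pw_{p+1}=ij$, where $i<j$, by $ji$. Call the new word $w'$. The operator $R$ of the move is $R_{ij}$ on the two summands involved and the identity elsewhere. Then
$$Ru_q^w=u_q^{w'}\qquad(q\ne p).\tag{2.2}$$
This is clear for $q<p$. It is (1.2) for $q=p+1$, and it follows from (2.1) for larger $q$.

Each move lowers the number of pairs $p<q$ with $w_p<w_q$. So every maximal sequence of moves ends at the weakly decreasing word. Let $\rho_w$ be the composition of the operators along such a sequence starting at $w$.

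We show by induction on that number of pairs that $\rho_w$ does not depend on the sequence. It suffices to continue any two first moves to a common word with equal compositions.

- Moves at nonadjacent positions commute, and their operators act on disjoint summands.
- Moves at adjacent positions occur in a subword $ijk$ with $i<j<k$. Each begins a sequence of three moves ending in $kji$, and the two compositions agree by (YB).

For $x\in\{0,\dots,N\}^n$, choose a path $w$ passing through $x$ at time $q=\sum x_i$, and put $v_x=\rho_wu_q^w$. By (2.2), moves at positions other than $q$ do not change this operator. Such moves take every path through $x$ to the one that is weakly decreasing both before and after time $q$. Hence $v_x$ does not depend on $w$.

Any two comparable points lie on a common path $w$, and $\rho_w$ is an isometry. So $(v_x)$ is a configuration, and Lemma 1 gives a dilation.

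**Necessity.** Given a dilation, put $K_+=\bigvee_{m\ge0}\mathbf W^mH$ and $M=K_+\ominus H$. On $K_+$ we have $P_HW_i=T_iP_H$, so $W_iM\subseteq M$. Put $\mathcal E_i=M\ominus W_iM$.

The vector $(W_i-T_i)h$ lies in $M$, is orthogonal to $W_iM$, and has norm $\|D_{T_i}h\|$. Identifying it with $D_{T_i}h$ embeds $\mathcal D_{T_i}$ in $\mathcal E_i$. Since
$$M\ominus W_iW_jM=\mathcal E_i\oplus W_i\mathcal E_j=W_j\mathcal E_i\oplus\mathcal E_j,$$
the equation $f+W_ig=W_jf'+g'$ defines a unitary $R_{ij}(f\oplus g)=f'\oplus g'$. It satisfies (1.2), because both pairs in (1.2) represent $(W_iW_j-T_iT_j)h$.

Both sides of (YB) send $(f,g,\ell)$ to a triple $(f',g',\ell')$ with
$$f+W_ig+W_iW_j\ell=W_jW_kf'+W_kg'+\ell'.$$
This triple is unique, since $W_jW_k\mathcal E_i$, $W_k\mathcal E_j$ and $\mathcal E_k$ are mutually orthogonal. So (YB) holds. ∎

## 3. Regular factorizations and Theorem B

Write $[u,v,\dots]$ for the closed span of the ranges of $u,v,\dots$. Two chains of the same type have the same inner products, so a unitary between their spans carries one to the other.

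In any chain, the range of $u_p-u_{p-1}A_p$ is orthogonal to $[u_0,\dots,u_{p-1}]$, and $\|(u_p-u_{p-1}A_p)h\|=\|D_{A_p}h\|$. So every chain has the form (2.1), where $\iota=(\iota_1\ \cdots\ \iota_m)$ is a unitary from $\bigoplus\mathcal D_{A_p}$ onto $[u_0,\dots,u_m]\ominus[u_0]$. Iterating (2.1) gives $u_m=u_0A_1\cdots A_m+\iota Z$. Hence
$$[u_0,\dots,u_m]\ominus[u_0,u_m]=\iota\big((\operatorname{ran}Z)^\perp\big).\tag{3.1}$$

Thus *a product is regular exactly when its chain lies in the span of its two ends*. Applying this also to the subchains $(u_0,u_p,u_m)$ gives
$$A_1\cdots A_m\text{ is regular}\iff A_1\cdots A_p\prec A_{p+1}\cdots A_m\quad(1\le p<m).\tag{3.2}$$
This equivalence and the next lemma are known; see [11, Chapter VII] and [6, §2].

**Lemma 2.** *Let $A,B,C,X,Y$ be contractions on $H$.*

- (a) *If $XA\prec BY$, then $A\prec B$. In particular, $T_J\prec T_L$ implies $T_{J'}\prec T_{L'}$ for $J'\subseteq J$ and $L'\subseteq L$.*
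- (b) *If $A\prec B$ and $AB\prec C$, then $A\prec BC$.*

*Proof.* (a) We have $D_A^2\le D_{XA}^2$ and $D_{B^*}^2\le D_{(BY)^*}^2$. Douglas's lemma [5] gives the corresponding range inclusions, and (1.1) applies.

(b) In a chain of type $(A,B,C)$ we have $[u_1]\subseteq[u_0,u_2]\subseteq[u_0,u_3]$. ∎

**Lemma 3 (filling).** *Let $A\prec B$, and let $u,w:H\to K$ be isometries with $u^*w=AB$.*

- (a) *There is exactly one $v=\mu_{A,B}(u,w):H\to K$ such that $(u,v,w)$ is a chain of type $(A,B)$. For each $h$ there are $f_s,g_s\in H$, depending only on $A,B,h$, with*
$$vh=\lim_{s\to\infty}(uf_s+wg_s).\tag{3.3}$$
- (b) *If $(t,u,w)$ is a chain of type $(X,AB)$, then $t^*v=XA$. If $(u,w,t)$ is a chain of type $(AB,Y)$, then $v^*t=BY$.*

*Proof.* (a) Take a chain $(u',v',w')$ of type $(A,B)$. Then $[v']\subseteq[u',w']$. Let $\Gamma:[u',w']\to K$ be the isometry with $\Gamma u'=u$ and $\Gamma w'=w$. Then $v=\Gamma v'$ has the required property.

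Choose $f_s,g_s$ with $u'f_s+w'g_s\to v'h$. The norm $\|vh-uf_s-wg_s\|$ is the same in every chain of type $(A,B)$. This proves (3.3) and uniqueness.

(b) On $[u,w]$ we have $t^*=Xu^*$ in the first case and $t^*=Y^*w^*$ in the second. Apply these identities to $v$. ∎

**Lemma 4.** *Suppose that for all $i\ne j$, either $T_i\prec T_j$ or $T_j\prec T_i$. Then $\mathbf T$ has at most one minimal dilation.*

*Proof.* We show by induction on $\sum|m_l|$ that $\mathbf T$ determines $\Phi(m)$. This is clear if $m\ge0$ or $m\le0$. Otherwise choose $i,j$ with $m_i>0>m_j$. As $\Phi(-m)=\Phi(m)^*$, we may assume $T_i\prec T_j$. Apply (3.3) to the chain $(v_{m-e_i},v_m,v_{m+e_j})$ and project onto $H$:
$$\Phi(m)h=\lim_s\big(\Phi(m-e_i)f_s+\Phi(m+e_j)g_s\big).$$
The right side is determined by the induction hypothesis. ∎

**Proof of Theorem B.** Clearly (a) implies (b).

Assume (b). By Theorem A, each triple has a Yang–Baxter system. By (1.2) and regularity, its operator $R_{ij}$ leaves $\mathcal D_{T_i}\oplus\mathcal D_{T_j}$ invariant and restricts there to the canonical isometry. Restricting (YB) gives (c).

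Theorem A with $\mathcal E_i=\mathcal D_{T_i}$ shows that (c) implies (a). Uniqueness is Lemma 4. ∎

## 4. Joining dilations and Theorem C

The next result extends the implication (b)⇒(a) of Theorem B to blocks. No regularity is required between members of the same block.

**Theorem 5.** *Partition $\{1,\dots,n\}$ into blocks $J_1,\dots,J_r$. Write $i\ll j$ if the block of $i$ precedes the block of $j$. Assume:*

- (i) *$T_i\prec T_j$ whenever $i\ll j$;*
- (ii) *if $j\ne k$ lie in the same block, then $T_i\prec T_jT_k$ for $i\ll j$, and $T_jT_k\prec T_i$ for $j\ll i$;*
- (iii) *$(T_i,T_j,T_k)$ has a dilation whenever $i\ll j\ll k$;*
- (iv) *the subtuple indexed by each block has a dilation.*

*Then $\mathbf T$ has a dilation.*

*Proof.* We use induction on $r$, the case $r=1$ being (iv). Put $J=J_1$. By (iv) and the induction hypothesis, the subtuples indexed by $J$ and $J^c$ have dilations $\mathbf W'$ on $K'$ and $\mathbf W''$ on $K''$. By Lemma 1, it suffices to construct a configuration on
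$$\Lambda=\{z\in\mathbb Z^n: z_i\ge0\text{ for }i\in J,\ \ z_j\le0\text{ for }j\in J^c\}.$$

*Step 1: the initial configuration.* Let $\Lambda_0$ consist of the points of $\Lambda$ supported in $J$ or in $J^c$. Regard $K'$ and $K''$ as subspaces of $(K'\ominus H)\oplus H\oplus(K''\ominus H)$. For $x,y\in\Lambda$ supported in $J$ and $J^c$ respectively, put $v_x=(\mathbf W')^x|_H$ and $v_y=(\mathbf W'')^y|_H$. Then $y\le0\le x$ and
$$v_y^*v_x=(v_y^*v_0)(v_0^*v_x)=\mathbf T^{x-y}.$$
So this is a configuration on $\Lambda_0$.

*Step 2: candidates at a new point.* Add the remaining points one at a time, in order of nondecreasing $\ell^1$-norm. Suppose we have a configuration on the current set $\Sigma$, and let $z$ be the next point.

For $p,q\in\Lambda$, say that $p$ is *inside* $q$ if $|p_l|\le|q_l|$ for all $l$. Every point inside a point of $\Sigma$ belongs to $\Sigma$. So does every point inside $z$ other than $z$ itself.

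Call an index $l$ *active* if $z_l\ne0$. Both $J$ and $J^c$ contain active indices, since $z\notin\Lambda_0$. For active $i\in J$ and $j\in J^c$, use (i) to define
$$\gamma_{ij}=\mu_{T_i,T_j}(v_{z-e_i},v_{z+e_j}).$$
By Lemma 3(b), for $p,q\in\Sigma$,
$$v_p^*\gamma_{ij}=\mathbf T^{z-p}\ \text{ if }p\le z-e_i,\qquad \gamma_{ij}^*v_q=\mathbf T^{q-z}\ \text{ if }q\ge z+e_j.\tag{4.1}$$

*Step 3: the candidates agree.* All indices in this step are active.

Let $i\ne i'$ lie in $J$. By (4.1), both $\gamma_{ij}$ and $\gamma_{i'j}$ are middle terms of a chain of type $(T_iT_{i'},T_j)$ with ends $v_{z-e_i-e_{i'}}$ and $v_{z+e_j}$. They are equal by (ii) and Lemma 3(a).

Let $j\ne k$ lie in the same block of $J^c$. Both $\gamma_{ij}$ and $\gamma_{ik}$ are middle terms of a chain of type $(T_i,T_jT_k)$ with ends $v_{z-e_i}$ and $v_{z+e_j+e_k}$. They are equal for the same reason.

Finally, let $i\ll j\ll k$, and write $(A,B,C)=(T_i,T_j,T_k)$. Consider the unit cube with least vertex $o=z-e_i$ and directions $e_i,e_j,e_k$. Label its other vertices $a,b,c,ab,ac,bc,abc$ accordingly. Then $a=z$, and the other seven vertices are inside $z$, hence in $\Sigma$. By (i) and uniqueness of fillings,
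$$v_b=\mu_{B,C}(v_o,v_{bc}),\qquad v_{ab}=\mu_{A,C}(v_b,v_{abc}),\qquad \gamma_{ij}=\mu_{A,B}(v_o,v_{ab}),$$
$$v_{ac}=\mu_{A,B}(v_c,v_{abc}),\qquad \gamma_{ik}=\mu_{A,C}(v_o,v_{ac}).$$
So both candidates arise by successive fillings from the chain $(v_o,v_c,v_{bc},v_{abc})$, which has type $(C,B,A)$.

By (iii) there is a configuration $v'$ on the whole cube. In it, both sequences of fillings end at $v'_a$, and all the fillings have range in $[v'_o,v'_c,v'_{bc},v'_{abc}]$. Let $\Gamma$ be the isometry on this span that carries the primed chain to the unprimed one. By (3.3), $\Gamma$ preserves fillings. Hence $\gamma_{ij}=\Gamma v'_a=\gamma_{ik}$.

*Step 4: extension.* Let $v_z$ be the common value of the $\gamma_{ij}$.

Suppose $p\in\Sigma$ and $p\le z$. If $p$ agreed with $z$ on $J$, then $z$ would be inside $p$, contradicting $z\notin\Sigma$. So $0\le p_i<z_i$ for some $i\in J$, and (4.1) gives $v_p^*v_z=\mathbf T^{z-p}$.

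Likewise, if $q\in\Sigma$ and $q\ge z$, then $z_j<q_j\le0$ for some $j\in J^c$, and $v_z^*v_q=\mathbf T^{q-z}$. We therefore have a configuration on $\Sigma\cup\{z\}$. Continuing gives one on $\Lambda$. ∎

**Proof of Theorem C.** For (c), use the two blocks $J$ and $J^c$. Conditions (i) and (ii) follow from Lemma 2(a), and (iii) is vacuous. Together with Andô's theorem, this shows:
$$\text{a commuting triple of contractions with }A\prec BC\text{ has a dilation.}\tag{4.2}$$

For (a), use the blocks $\{1\},\dots,\{n-2\},\{n-1,n\}$. If $i\ll j$, there is $k>i$ with $k\ne j$, so (i) follows from Lemma 2(a). Condition (ii) is part of the hypothesis, (iii) follows from (4.2), and (iv) follows from Andô's theorem.

For (b), call a pair $\{j,k\}$ *bad* unless both $T_j\prec T_k$ and $T_k\prec T_j$. In each triple, the index labelled $i$ forms no bad pair with the other two, by Lemma 2(a). Hence distinct bad pairs are disjoint. Moreover, if $\{j,k\}$ is bad, then $T_i\prec T_jT_k$ and $T_jT_k\prec T_i$ for every other $i$. Take as blocks the bad pairs and the remaining singletons, in any order. Then (i) and (ii) hold, and (iii) and (iv) follow as before.

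If $T_iT_jT_k$ is regular for all $i<j<k$, then (3.2) gives $T_i\prec T_jT_k$ and $T_iT_j\prec T_k$. So (a) gives existence, and Lemmas 2(a) and 4 give uniqueness. Regularity of $T_1\cdots T_n$ implies regularity of these triple products, by (3.2) and Lemma 2(a). ∎

## 5. The product of the dilation and Theorem D

Let $\delta=\dim(\operatorname{ran}Z)^\perp$ for the product $T_1\cdots T_n$. For finite defects, $\delta=\sum d(T_i)-d(T)$. Given a dilation on $K$, put $K_0=\bigvee_{k\in\mathbb Z}W^kH$. Then $W|_{K_0}$ is the minimal unitary dilation of $T$.

**Proposition 6.** *For every dilation, $W|_{K\ominus K_0}$ has a bilateral shift of multiplicity $\delta$ as a direct summand. If the dilation is minimal and $T_i\prec T_j$ for all $i\ne j$, then $W|_{K\ominus K_0}$ equals this shift.*

*Proof.* Put $v_x=\mathbf W^x|_H$, $s_p=e_1+\dots+e_p$ and $e=s_n$. Let
$$L=[v_0,v_{s_1},\dots,v_{s_n}],\qquad \mathcal N=L\ominus[v_0,v_e].$$
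By (3.1), $\dim\mathcal N=\delta$.

For $x\ge e$, the range of $v_x-v_e\mathbf T^{x-e}$ is orthogonal to $L$. For $x\le0$, so is the range of $v_x-v_0(\mathbf T^{-x})^*$. In both cases $\mathcal N\perp[v_x]$. Hence $\mathcal N\perp K_0$, and $\mathcal N\perp W^kL$ for $k\ge1$. Consequently
$$\bigvee_{k\in\mathbb Z}W^kL=K_0\oplus\bigoplus_{k\in\mathbb Z}W^k\mathcal N.\tag{5.1}$$
This proves the first assertion.

Now suppose $T_i\prec T_j$ for all $i\ne j$. By (3.1), the span of the $v_x$ along an increasing lattice path does not change when two consecutive steps are interchanged. All increasing paths from $-ke$ to $ke$ are related by such interchanges, and together they cover the cube $\{-k,\dots,k\}^n$. The span along the path with periodic steps $e_1,\dots,e_n$ lies in (5.1). So (5.1) contains every $[v_x]$, and it equals $K$ by minimality. ∎

**Proof of Theorem D.**

*(a)⇒(b).* Here $K=K_0$. Apply Proposition 6 to each ordering of the tuple.

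*(b)⇒(c).* This follows from (3.2) and (1.1).

*(c)⇒(a).* The family $\mathcal R=\{J:T_J\prec T_{J^c}\}$ is closed under intersection. Indeed, for $J,L\in\mathcal R$ put $A=T_{J\cap L}$, $B=T_{J\setminus L}$ and $C=T_{J^c}$. Then $AB\prec C$ because $J\in\mathcal R$. Also $A\prec B$ by Lemma 2(a), because $L\in\mathcal R$. So $A\prec BC$ by Lemma 2(b).

Every singleton is an intersection of members of $\mathcal F$. Therefore
$$T_i\prec T_{\{i\}^c}\qquad(1\le i\le n).\tag{5.2}$$
By Lemma 2(a), Theorem C(a) and Lemma 4, condition (5.2) implies that $\mathbf T$ has exactly one minimal dilation.

Applying (3.1) to the chain $(v_0,v_{e_i},v_e)$ gives $W_iH\subseteq H\vee WH$. Thus $K_0$ is invariant under each $W_i$. It is then also invariant under $W_i^*=W^*\prod_{j\ne i}W_j$. Minimality gives $K=K_0$.

*(a)⇒(d).* This is part of the theorem of [7] quoted above.

*(d)⇒(a).* Put $M=H^2(\mathcal D_T)$, with variable $\zeta$, and $\varphi_i(\zeta)=(P_i^\perp+\zeta P_i)U_i^*$. As in [7], define operators on $H\oplus M$ by
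$$V(h\oplus f)=Th\oplus(D_Th+\zeta f),\qquad V_i(h\oplus f)=T_ih\oplus(P_iU_i^*D_Th+\varphi_if).$$
Here $V$ is the minimal isometric dilation of $T$.

Each $\varphi_i$ is inner, and constants in $\operatorname{ran}P_i$ are orthogonal to $\varphi_iM$. So (P4) makes $V_i$ an isometry. Multiplying out shows that (P1) is equivalent to $V_iV=VV_i$.

The summands $Q_k$ in (P5) are projections with sum $I$, so they are mutually orthogonal. Hence
$$\varphi_1\cdots\varphi_n=\prod_k(Q_k^\perp+\zeta Q_k)\,(U_n\cdots U_1)^*=\zeta I .$$
Thus $X=V_1\cdots V_n-V$ vanishes on $M$, and its range lies in $M$. Both isometries in this difference map $M$ onto $\zeta M$, so they map $H$ into $(\zeta M)^\perp$. Hence $\operatorname{ran}X\perp\zeta M$. The range of $XV=VX$ is then both orthogonal to $\zeta M$ and contained in it. So $VX=0$, and therefore $V=V_1\cdots V_n$.

If $V=AB$, where $A$ is an isometry commuting with $V$, then $AV=VA=ABA$, so $V=BA$. Rotating the factors in this way gives
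$$V=V_iY_i,\qquad Y_i=V_{i+1}\cdots V_nV_1\cdots V_{i-1}.$$
It follows that $(I|_H,V_i|_H,V|_H)$ is a chain of type $(T_i,T_{\{i\}^c})$. Moreover, $V_iH$ is orthogonal to $V_iM\supseteq V_iY_iM=\zeta M$. Therefore
$$V_iH\subseteq H\oplus\mathcal D_T=H\vee VH .$$
By (3.1) this proves (5.2), which we have shown to imply (a).

*The omitted relations.* In the strongly minimal dilation, identify $\bigvee_{k\ge0}W^kH$ with $H\oplus M$ so that $W$ restricts to $V$. Uniqueness of fillings gives $W_i|_H=V_i|_H$. Hence $W_iV^kh=V^kV_ih=V_iV^kh$ for all $k\ge0$, so $V_i$ is the restriction of $W_i$.

The $V_i$ therefore commute, and $\varphi_i\varphi_j=\varphi_j\varphi_i$. The constant coefficient of this identity is (P2). The adjoint of the $\zeta^2$ coefficient is (P3). Evaluating at $\zeta=1$ shows that the $U_i$ commute.

*Sharpness.* Suppose $i\ne j$ and no member of $\mathcal F$ contains $i$ without $j$. On $\ell^2$, let $T_i=0$, let $T_j=S$ be the unilateral shift, and let all other $T_k=I$. For each $J\in\mathcal F$, either $T_J$ is an isometry or $T_{J^c}=I$. So (c) holds. But $0\prec S$ fails by (1.1), so (b), and hence (a), fails. ∎

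## 6. Examples

**The Yang–Baxter condition cannot be dropped.** Following Parrott [8], let $T_i(x,y)=(0,X_ix)$ on $E\oplus E$, where $X_1,X_3$ are unitary and $X_2=I$. Each defect space is a copy of $E$, and $T_i\prec T_j$ for all $i,j$. The canonical isometries are $R_{ij}(f,g)=(g,X_iX_j^*f)$. The two sides of (YB) send $(f,g,\ell)$ to
$$(\ell,\ X_1X_3^*g,\ X_3^*X_1f)\qquad\text{and}\qquad(\ell,\ X_1X_3^*g,\ X_1X_3^*f).$$
So (YB) says that $X_1$ and $X_3$ commute, which is exactly Parrott's obstruction. In particular, regularity of pairs cannot replace regularity of triples in Theorem C.

**Without regularity, no fixed subtuple size suffices.** Fix $k$ and $n>2k$. We use the standard Clifford matrices: anticommuting self-adjoint unitaries $G_1,\dots,G_n$. Put $T_i(x,y)=(0,k^{-1/2}G_ix)$. Any $k$ of these operators satisfy $\sum\|T_i\|^2\le1$, so they have a dilation [11, §I.9].

A dilation of the whole tuple would give
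$$\frac n{\sqrt k}=\Big\|\sum_i\overline{G_i}\otimes T_i\Big\|\le\sup_{|\lambda_i|=1}\Big\|\sum_i\lambda_i\overline{G_i}\Big\|\le\sqrt{2n}.$$
The equality holds because the unitaries $\overline{G_i}\otimes G_i$ all fix the vector $\sum_s\varepsilon_s\otimes\varepsilon_s$, where $(\varepsilon_s)$ is the standard basis. The last inequality holds because $Y=\sum\lambda_i\overline{G_i}$ satisfies $Y^*Y+YY^*=2nI$. This contradicts $n>2k$.

**Theorem C goes beyond strongly minimal dilations.** Let $n\ge4$, and let every $T_i$ be the nilpotent $3\times3$ Jordan block $A$. Since $d(A^m)=\min(m,3)$, all triple products are regular, so the minimal dilation exists and is unique. It is not strongly minimal, because $\delta=n-3>0$. Brehmer's condition also fails, since $I-2A^*A+A^{*2}A^2$ has the eigenvalue $-1$.
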